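# A short proof of the free strong Szegő theorem for unitary pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury, van Rensburg and Roman found the large-$N$ limit of averaged ratios of determinants of linear pencils in independent Haar unitaries, settling a conjecture of Jury and Roman. The difficulty is a moment bound that is uniform in $N$, which they obtain from quantitative strong convergence and free probability. We obtain an explicit bound from Schur orthogonality and Hadamard's inequality. This gives a short proof of the full theorem, using nothing beyond textbook results.

## 1. The theorem

Let $U=(U_1,\dots,U_g)$ be independent Haar unitaries of size $N$. For $g$-tuples $X,Y$ of square matrices, whose size may vary from tuple to tuple, put

$$
L_X(U)=I+\sum_j X_j\otimes U_j,\qquad
\Delta(X,Y)=\det\Big(I-\sum_j X_j\otimes\overline{Y_j}\Big).
$$

A bar denotes entrywise conjugation, $\rho$ is the spectral radius, and $\operatorname{Tr}$ is the unnormalized trace. Define

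$$
\rho_{\rm out}(X)=\rho\Big(\sum_j X_j\otimes\overline{X_j}\Big)^{1/2},\qquad
\rho_{\max}(X)=\rho\Big(\sum_j X_j\otimes\mathfrak u_j\Big),
$$

where the $\mathfrak u_j$ are the generators of the full $C^*$-algebra of the free group $\mathbb F_g$. Both radii are homogeneous, and both are unchanged when $X$ is replaced by $X\oplus\dots\oplus X$. The only other property of $\rho_{\max}$ that we use is

$$
\rho\Big(\sum_j X_j\otimes Z_j\Big)\le\rho_{\max}(X)
\quad\text{for every tuple } Z \text{ of unitary matrices.}\tag{1}
$$

This holds because $\mathfrak u_j\mapsto Z_j$ defines a unital homomorphism.

**Theorem 1** ([JRR, Theorems 1.6 and 6.2]). *Suppose that $\rho_{\rm out}(A)$, $\rho_{\rm out}(B)$, $\rho_{\max}(C)$ and $\rho_{\max}(D)$ are all less than $1$. Then $\Delta(A,B)\Delta(C,D)\neq0$, and*

$$
\lim_{N\to\infty}\mathbb E\left[\frac{\det L_A(U)\,\overline{\det L_B(U)}}{\det L_C(U)\,\overline{\det L_D(U)}}\right]
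=\frac{\Delta(A,D)\,\Delta(C,B)}{\Delta(A,B)\,\Delta(C,D)}.
$$

### Previous work

For $g=1$ this follows from the classical strong Szegő theorem. Jury and Roman [JR] conjectured the case $C=D=0$ and proved it for triangular coefficients. They also showed that the general conjecture would follow from a second moment bound uniform in $N$.

The only complete proof I know is that of Jury, van Rensburg and Roman [JRR]. Their moment bound combines:

- Parraud's quantitative strong convergence estimate, applied to a smoothed logarithm;
- concentration of measure on $U(N)^g$;
- a spectral radius formula derived from the Haagerup–Pisier and Buchholz inequalities;
- the Fuglede–Kadison determinant.

They also use second order freeness to identify the limit, and an operator space similarity theorem of Shalit and Shamovich to treat the denominators.

### What is new

The new ingredient is Lemma 2. It is an explicit bound, valid for every $N$, that treats numerators and denominators together and replaces all four items above.

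The two supporting steps, a similarity argument (Section 3) and the Wick formula for traces (Section 4), are known. We give short direct proofs of both. Thus none of the tools listed above is assumed in the proof of Theorem 1.

Section 6 is a complement on the companion "easy" theorem of [JRR]. Our proof of Theorem 1 does not use it.

## 2. The moment bound

Write $S^n$ and $\Lambda^n$ for symmetric and exterior powers. For a partition $\nu$ with transpose $\nu'$, let $\mathbb S_\nu\mathbb C^d$ be the irreducible representation of $U(d)$ with highest weight $\nu$, taken to be zero if $\nu$ has more than $d$ rows. We use the classical Cauchy decompositions under $U(k)\times U(N)$ [H, §§2.1 and 4.1]:

$$
S^n(\mathbb C^k\otimes\mathbb C^N)=\bigoplus_{|\nu|=n}\mathbb S_\nu\mathbb C^k\otimes\mathbb S_\nu\mathbb C^N,
\qquad
\Lambda^n(\mathbb C^k\otimes\mathbb C^N)=\bigoplus_{|\nu|=n}\mathbb S_\nu\mathbb C^k\otimes\mathbb S_{\nu'}\mathbb C^N.\tag{2}
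$$

Each nonzero summand of the exterior power contains a wedge of basis vectors, namely

$$
\bigwedge_{(a,b)\in\nu}e_a\otimes e_b,\tag{3}
$$

where $(a,b)$ runs over the boxes of $\nu$. Indeed, this vector has weight $(\nu,\nu')$. Every raising operator kills it, because decreasing either coordinate of a box gives another box.

The use of (2) for characteristic polynomials of a single unitary is familiar from Bump and Gamburd [BG].

Let $\mathcal E=\mathbb C^{gk}\otimes\mathbb C^N=\mathcal E_1\oplus\dots\oplus\mathcal E_g$, with each $\mathcal E_j=\mathbb C^k\otimes\mathbb C^N$. For a $g\times g$ block matrix $M$ with blocks of size $k\times k$, put

$$
\mathbf U=\bigoplus_j I_k\otimes U_j,\qquad
\mathbf M=M\otimes I_N,\qquad
f_M(U)=\det(I+\mathbf U\mathbf M).
$$

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

**Lemma 2.** *Let $0\le r<1$ and $N\ge1$.*

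*(a) If each of the $g$ block columns of $M$ has operator norm at most $r$, then $\mathbb E|f_M|^2\le(1-r^2)^{-gk^2}$.*

*(b) If $\|M\|\le r$, then $\mathbb E|f_M|^{-2}\le(1-r^2)^{-gk^2}$.*

*Proof.* Let $F^n=\Lambda^n$ in case (a), and $F^n=S^n$ in case (b). We have, respectively,

$$
f_M=\sum_n\operatorname{Tr}\Lambda^n(\mathbf U\mathbf M),\qquad
f_M^{-1}=\sum_n(-1)^n\operatorname{Tr}S^n(\mathbf U\mathbf M).
$$

The first sum is finite, and the second converges uniformly in $U$. Terms of different degrees are orthogonal, since $e^{i\theta}U$ has the same law as $U$. So fix $n$ and put $T=F^n(\mathbf M)$.

The group $\Gamma=U(k)^g\times U(N)^g$ acts unitarily on $\mathcal E$ and preserves each $\mathcal E_j$. Applying (2) to each $\mathcal E_j$ gives an orthogonal decomposition into irreducible representations of $\Gamma$,

$$
F^n\mathcal E=\bigoplus_{|\lambda|=n}W_\lambda\otimes V_\lambda,
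\qquad W_\lambda=\bigotimes_j\mathbb S_{\lambda^j}\mathbb C^k.\tag{4}
$$

Here $\lambda=(\lambda^1,\dots,\lambda^g)$ is a tuple of partitions of total size $n$, and zero summands are omitted. The $(V_\lambda,\pi_\lambda)$ are pairwise inequivalent irreducible representations of $U(N)^g$. Put $m_\lambda=\dim W_\lambda$ and $d_\lambda=\dim V_\lambda$, and let $\Pi_\lambda$ be the projection onto $W_\lambda\otimes V_\lambda$.

Split this summand into $m_\lambda$ orthogonal copies of $V_\lambda$, and let $T_{\lambda,a}$, $1\le a\le m_\lambda$, be the corresponding diagonal blocks of $T$. Then

$$
\operatorname{Tr}F^n(\mathbf U\mathbf M)=\sum_\lambda\operatorname{Tr}\Big(\pi_\lambda(U)\sum_aT_{\lambda,a}\Big).
$$

Schur orthogonality and Cauchy–Schwarz give

$$
\mathbb E\big|\operatorname{Tr}F^n(\mathbf U\mathbf M)\big|^2
=\sum_\lambda\frac1{d_\lambda}\Big\|\sum_aT_{\lambda,a}\Big\|_2^2
\le\sum_\lambda\frac{m_\lambda}{d_\lambda}\|T\Pi_\lambda\|_2^2.\tag{5}
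$$

Let $\xi$ be *any* unit vector in $W_\lambda\otimes V_\lambda$. By Schur's lemma, the average over $\gamma\in\Gamma$ of the projection onto $\gamma\xi$ is $\Pi_\lambda/(m_\lambda d_\lambda)$. Hence

$$
\|T\Pi_\lambda\|_2^2=m_\lambda d_\lambda\int_\Gamma\|T\gamma\xi\|^2\,d\gamma.\tag{6}
$$

We claim that $\xi$ can be chosen so that $\|T\gamma\xi\|\le r^n$ for all $\gamma$. In case (b) any choice works, because $\|T\|\le r^n$. In case (a), take the wedge of the $g$ vectors (3) belonging to $\lambda^1,\dots,\lambda^g$. Then $\gamma\xi=v_1\wedge\dots\wedge v_n$, where each $v_i$ is a unit vector lying in a single $\mathcal E_j$. The hypothesis on block columns gives $\|\mathbf Mv_i\|\le r$. By Hadamard's inequality,

$$
\|T\gamma\xi\|=\|\mathbf Mv_1\wedge\dots\wedge\mathbf Mv_n\|\le r^n.
$$

This proves the claim.

On substituting (6) into (5), the dimensions $d_\lambda$ cancel, and we get

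$$
\mathbb E\big|\operatorname{Tr}F^n(\mathbf U\mathbf M)\big|^2
\le r^{2n}\sum_{|\lambda|=n}m_\lambda^2
\le r^{2n}\dim S^n(\mathbb C^{gk^2}).
$$

The last inequality follows by counting dimensions in the symmetric case of (4) with $N=k$. The sum of the right side over $n$ is $(1-r^2)^{-gk^2}$. ∎

## 3. Applying the bound to pencils

It remains to meet the hypotheses of Lemma 2 by a similarity. Part (a) below uses Rota's classical series. Part (b) uses a standard separation argument from control theory; see [BGH] for the general diagonal scaling theorem.

**Proposition 3.** *Let $p$ be a positive integer.*

*(a) Suppose $A$ has size $k$ and $\rho_{\rm out}(A)<1$. Put $\Phi(Y)=\sum_jA_j^*YA_j$ and $P=\sum_{n\ge0}\Phi^n(I)$. Then, for every $N$,*

$$
\mathbb E|\det L_A(U)|^{2p}\le\|P\|^{gk^2p^2}.
$$

*(b) If $\rho_{\max}(C)<1$, then $\sup_N\mathbb E|\det L_C(U)|^{-2p}<\infty$.*

*Proof.* Taking the direct sum of $p$ copies of the tuple reduces both claims to $p=1$. For a tuple $X$ of size $k$, let

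$$
M_X=\begin{pmatrix}X_1\\ \vdots\\ X_g\end{pmatrix}\begin{pmatrix}I_k&\cdots&I_k\end{pmatrix}.
$$

The identity $\det(I+ab)=\det(I+ba)$ gives $f_{M_X}=\det L_X$.

(a) The matrix of $\Phi$ is $(\sum_jA_j\otimes\overline{A_j})^*$, so the series for $P$ converges. We have $P\ge I$ and $\Phi(P)=P-I$. The tuple $X_j=P^{1/2}A_jP^{-1/2}$ satisfies

$$
\det L_X=\det L_A,\qquad \sum_jX_j^*X_j=I-P^{-1}.
$$

So Lemma 2(a) applies to $M_X$ with $r^2=1-1/\|P\|$.

(b) Put $M=M_C$. We claim that $Q-M^*QM$ is positive definite for some block diagonal Hermitian $Q$.

Suppose not. The matrices $Q-M^*QM$ then form a real subspace that misses the open cone of positive definite matrices. By separation, there is a nonzero $Y\ge0$ with $\operatorname{Tr}\big(Y(Q-M^*QM)\big)=0$ for every such $Q$. This says that $Y$ and $MYM^*$ have the same diagonal blocks.

Let $y_1,\dots,y_g$ be the block rows of $Y^{1/2}$, and put $x=\sum_jy_j$. Equality of the diagonal blocks reads $y_jy_j^*=(C_jx)(C_jx)^*$. Hence $y_j=C_jxZ_j$ for some $Z_j\in U(gk)$. Since $Y\ne0$, it follows that

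$$
x\neq0,\qquad x=\sum_jC_jxZ_j.
$$

So $1$ is an eigenvalue of $\sum_jC_j\otimes Z_j^{\mathsf T}$. This contradicts (1) and proves the claim.

By (1) again, $\rho(M)=\rho(\sum_jC_j)<1$. Therefore

$$
Q=\sum_{n\ge0}M^{*n}(Q-M^*QM)M^n
$$

is positive definite, and $M'=Q^{1/2}MQ^{-1/2}$ has norm less than $1$. Since $Q\otimes I_N$ commutes with $\mathbf U$, we have $f_{M'}=f_M=\det L_C$. Apply Lemma 2(b) to $M'$. ∎

## 4. The Wick formula

For $w\in\mathbb F_g$, let $U^w$ be the word $w$ evaluated at $U$, and put $t_w=\operatorname{Tr}U^w$. Call a nonempty cyclically reduced word a *loop*. Every nontrivial word is conjugate to a loop of no greater length, and conjugation does not change $t_w$. For loops $v,w$, let $\kappa(v,w)$ count how many of the $|w|$ rotations of $w$ equal $v^{-1}$.

The next lemma is due to Rădulescu [R] and to Mingo, Śniady and Speicher [MSS]. We prove it by the standard Schwinger–Dyson method of integration by parts.

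**Lemma 4.** *For fixed loops $w_1,\dots,w_m$,*

$$
\lim_{N\to\infty}\mathbb E[t_{w_1}\cdots t_{w_m}]
=\sum_{\mathcal P}\ \prod_{\{a<b\}\in\mathcal P}\kappa(w_a,w_b),
$$

*where $\mathcal P$ runs over the pairings of $\{1,\dots,m\}$.*

*Proof.* Let $s$ be the first letter of $w_1$, and let $e_{ab}$ be the matrix units. Let $\partial_{ab}$ denote the derivative at $\varepsilon=0$ under $U^s\mapsto\exp(\varepsilon e_{ab})U^s$, with the other generators fixed. Then $\mathbb E\,\partial_{ab}\varphi=0$ for every polynomial $\varphi$ in the entries of the $U_j^{\pm1}$. Indeed, Haar invariance gives this with any skew-Hermitian matrix in place of $e_{ab}$, and the derivative is complex linear in that matrix.

By the product rule,

$$
\partial_{ab}U^w=\sum_{w=v'v''}\pm\,U^{v'}e_{ab}U^{v''}.
$$

The sum runs over cuts just before an occurrence of $s$, with sign $+$, and cuts just after an occurrence of $s^{-1}$, with sign $-$. Take $\varphi=(U^{w_1})_{ab}\prod_{i\ge2}t_{w_i}$ and sum over $a,b$. The result is

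$$
0=\sum_{w_1=v'v''}\pm\,\mathbb E\Big[t_{v'}t_{v''}\prod_{l\ne1}t_{w_l}\Big]
+\sum_{i\ge2}\ \sum_{w_i=v'v''}\pm\,\mathbb E\Big[t_{w_1v''v'}\prod_{l\ne1,i}t_{w_l}\Big].
$$

We isolate the terms containing the trivial word, whose trace is $N$. Since $w_1$ does not end in $s^{-1}$, the only such term in the first sum comes from the cut before the first letter, and it has sign $+$. In the second sum, they come from the rotations $v''v'$ equal to $w_1^{-1}$. That word ends in $s^{-1}$ and does not begin with $s$. So for each $i$ there are exactly $\kappa(w_1,w_i)$ such terms, all with sign $-$. Dividing by $N$ gives

$$
\mathbb E\prod_l t_{w_l}=\sum_{i\ge2}\kappa(w_1,w_i)\,\mathbb E\prod_{l\ne1,i}t_{w_l}+\frac{\mathcal R}{N}.\tag{7}
$$

If $\sum_l|w_l|\le q$, then $\sum_i\kappa(w_1,w_i)\le q$. Moreover, $\mathcal R$ is a signed sum of at most $q$ moments, each of $m\pm1$ loops of total length at most $q$.

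To bound $\mathcal R$, fix $q$, put $x=2\sqrt q$, and let $N\ge4q^{3/2}$. Let $\mu$ be the maximum of $x^{-m}|\mathbb E[t_{w_1}\cdots t_{w_m}]|$ over the finitely many lists of loops of total length at most $q$. We include the empty list, whose value is $1$. By (7), every nonempty list has value at most

$$
\mu\Big(\frac q{x^2}+\frac{qx}N\Big)\le\frac34\,\mu.
$$

Hence $\mu=1$. So the last term of (7) is $O(1/N)$, and the lemma follows by induction on $m$. ∎

If $c$ is a finitely supported function on loops that is invariant under rotation, the definition of $\kappa$ gives

$$
\sum_{v,w}c_vc_w\kappa(v,w)=\sum_w|w|\,c_wc_{w^{-1}}=:\sigma(c).\tag{8}
$$

By Lemma 4, the moment of order $2p$ of $\sum_wc_wt_w$ therefore tends to $(2p-1)!!\,\sigma(c)^p$, and its odd moments tend to $0$.

## 5. Proof of Theorem 1

Choose $R>1$ such that $RA,RB,RC,RD$ still satisfy the hypotheses. By (1), the function

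$$
h_N(z)=\mathbb E\left[\frac{\det L_{zA}(U)\,\overline{\det L_{\bar zB}(U)}}{\det L_{zC}(U)\,\overline{\det L_{\bar zD}(U)}}\right]=\sum_{n\ge0}h_{N,n}z^n
$$

is holomorphic on a neighbourhood of $|z|\le R$. We want the limit of $h_N(1)$.

**The coefficients are dominated.** Let $|z|=R$. Apply Hölder's inequality to the four factors, and in each of the four resulting moments absorb the phase of $z$ into $U$. Proposition 3 with $p=2$ gives $|h_N(z)|\le K$, with $K$ independent of $N$ and $z$. By Cauchy's estimate,

$$
|h_{N,n}|\le KR^{-n}.\tag{9}
$$

**The coefficients converge.** For small $z$ we have $\log\det(I+zX)=-\sum_{n\ge1}(-z)^n\operatorname{Tr}(X^n)/n$. So the integrand equals $\exp G(z)$, where $G(z)=\sum_w(-z)^{|w|}c_wt_w$. Here, for nonempty words $w$ without inverse letters,

$$
c_w=\frac{\operatorname{Tr}C^w-\operatorname{Tr}A^w}{|w|},\qquad
c_{w^{-1}}=\frac{\overline{\operatorname{Tr}D^w-\operatorname{Tr}B^w}}{|w|}.
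$$

All other coefficients vanish. The function $c$ is supported on loops and is invariant under rotation.

Each Taylor coefficient of $\exp G(z)$ is a fixed polynomial in finitely many $t_w$. By Lemma 4 and (8), $h_N(z)$ converges coefficientwise to

$$
h(z)=\exp\Big(\frac12\sum_w|w|\,c_wc_{w^{-1}}z^{2|w|}\Big).
$$

Summing over nonempty words without inverse letters, we have

$$
\sum_w\frac{z^{2|w|}}{|w|}\operatorname{Tr}X^w\,\overline{\operatorname{Tr}Y^w}
=\sum_{n\ge1}\frac{z^{2n}}n\operatorname{Tr}\Big(\sum_jX_j\otimes\overline{Y_j}\Big)^n
=-\log\Delta(z^2X,Y).
$$

Applying this four times yields the power series identity

$$
h(z)\,\Delta(z^2A,B)\,\Delta(z^2C,D)=\Delta(z^2A,D)\,\Delta(z^2C,B).\tag{10}
$$

**Conclusion.** By (9), the Taylor series of $h$ converges for $|z|<R$, and $h_N(1)\to h(1)$ by dominated convergence. In particular, (10) holds at $z=1$. Its special case $C=D=0$ shows that $\Delta(A,B)\ne0$, and its special case $A=B=0$ shows that $\Delta(C,D)\ne0$. Dividing by these two numbers proves the theorem. ∎

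## 6. Complement: the trace form

The proof in [JRR] passes through an "easy" free Szegő theorem for series of traces. We did not need it, but its centered form follows quickly from Lemma 4.

This section alone uses concentration of measure [MM, Corollary 17]. If $\varphi:U(N)^g\to\mathbb R$ is $\ell$-Lipschitz for the metric $(\sum_j\|U_j-U_j'\|_2^2)^{1/2}$, then $\mathbb P(\varphi\ge\mathbb E\varphi+t)\le e^{-Nt^2/(12\ell^2)}$ for all $t>0$.

**Proposition 5.** *Let $c$ be a rotation invariant function on loops with $L=\sum_w|c_w||w|<\infty$, and put $G_N=\sum_wc_wt_w$. Then $\mathbb E\exp(G_N-\mathbb EG_N)\to e^{\sigma(c)/2}$.*

*Proof.* The function $t_w$ is $|w|\sqrt N$-Lipschitz. Hence $\|t_w-\mathbb Et_w\|_{L^p}\le K_0\sqrt p\,|w|$ for $p\geq 1$, with $K_0$ an absolute constant. Expand

$$
\mathbb E\,e^{G_N-\mathbb EG_N}=\sum_{p\ge0}\frac1{p!}\sum_{w_1,\dots,w_p}\mathbb E\prod_{i=1}^pc_{w_i}(t_{w_i}-\mathbb Et_{w_i}).
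$$

By Hölder's inequality, the terms have bounds independent of $N$ whose sum is $\sum_p(K_0L\sqrt p)^p/p!<\infty$. So we may take the limit term by term. Lemma 4, which includes $\mathbb Et_w\to0$, and (8) give the result. ∎

Theorem 1.5 of [JRR] is stated without the centering, and its proof takes $\mathbb Et_w=0$ for every loop. This is true for $w\notin[\mathbb F_g,\mathbb F_g]$, by invariance under multiplying each $U_j$ by a phase. It fails in general, since $\mathbb E\operatorname{Tr}(U_1U_2U_1^{-1}U_2^{-1})=1/N$.

The bound $\mu=1$ in the proof of Lemma 4, together with $|t_w|\le N$, gives $|\mathbb Et_w|\le4|w|^{3/2}$ for all $N$. So $\mathbb EG_N\to0$, and the centering can be dropped, whenever

$$
\sum_{w\in[\mathbb F_g,\mathbb F_g]}|c_w||w|^{3/2}<\infty.
$$

I do not prove that it can always be dropped. This point affects neither proof of Theorem 1, since the words in $G(z)$ lie outside the commutator subgroup.
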